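\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=29mm]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Bounded-Degree Graphs Excluding an Induced Minor\\ have Product Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph of maximum degree $\Delta$ that excludes a fixed graph $H$ as an induced minor is a subgraph of the strong product of a path and a graph whose treewidth is bounded in terms of $\Delta$ and $H$. In particular, such graphs have bounded layered treewidth, queue-number and twin-width. This extends a theorem of Dujmovi\'c, Esperet, Morin, Walczak and Wood from minors to induced minors. The proof does not use the graph minor structure theorem.
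\end{abstract}

\section{Introduction}

Many graphs of large treewidth become simple once they are divided into layers. Layered treewidth, layered pathwidth and row treewidth make this precise, and for minor-closed classes they are well understood. Such a class has bounded layered treewidth exactly when it omits an apex graph \cite{DMW17}, and bounded layered pathwidth exactly when it omits an apex-forest \cite{DEJMW20}.

Much less is known about classes closed under \emph{induced} minors. They can contain arbitrarily large complete minors, even when the degree is bounded, and no counterpart of the graph minor structure theorem is available for them. In this paper we show that, for bounded degree, excluding an induced minor nevertheless gives the same layered structure as excluding a minor.

\subsection{Definitions}

A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. For a class $\GG$, let $\GG_\Delta$ consist of its members with maximum degree at most $\Delta$.

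A \emph{layering} of $G$ is an ordered partition of $V(G)$ in which adjacent vertices lie in equal or consecutive parts. The \emph{bfs layering} from a vertex $r$ groups the vertices by their distance from $r$. The \emph{layered treewidth} of $G$ is the least $k$ for which $G$ has a layering and a tree decomposition such that each bag meets each layer in at most $k$ vertices. A class has \emph{linear local treewidth} if, in its members, every ball of radius $\rho\ge1$ induces a graph of treewidth $O(\rho)$.

In the \emph{strong product} $J\boxtimes P$, distinct pairs in $V(J)\times V(P)$ are adjacent if they are equal or adjacent in each coordinate. The \emph{row treewidth} of $G$ is the least treewidth of a graph $J$ such that $G$ is isomorphic to a subgraph of $J\boxtimes P$ for some path $P$. The \emph{quotient} of a partition of $V(G)$ has the parts as vertices, two being adjacent when an edge of $G$ joins them.

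\subsection{Examples and Applications}

String graphs exclude an induced minor. More generally, so do the intersection graphs of connected subgraphs of $K_t$-minor-free graphs \cite{Lee17}. A good example to keep in mind is the grid with both diagonals in every square. It is a string graph of maximum degree 8 with large complete minors, and disjoint paths in it can cross.

Planar graphs have bounded row treewidth \cite{DJMMUW20}, and this has led to the solution of several old problems. Every class of bounded row treewidth has bounded queue-number \cite{DJMMUW20}, bounded twin-width \cite{BKW26}, and adjacency labels with $(1+o(1))\log_2 n$ bits \cite{DEGJMM21}. Bounded row treewidth is strictly stronger than bounded layered treewidth \cite{BDJMW22}. By Theorem~\ref{Product} below, all these conclusions hold for bounded-degree graphs excluding an induced minor.

\subsection{Characterisations}

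For minors, the following result was derived from the graph minor structure theorem; see \cite{DHMW26} for a recent refinement.

\begin{theorem}[\cite{DEMWW22}]\label{Minor}
If $\GG$ is a proper minor-closed class, then $\GG_\Delta$ has bounded row treewidth for every $\Delta$.
\end{theorem}

For induced minors and bounded degree, Korhonen \cite{Kor23} proved that excluding a planar graph bounds the treewidth. When an arbitrary graph is excluded, Korhonen and Lokshtanov \cite{KL24} obtained separators of order $O(\sqrt n)$. The closest result to ours is due to Hickingbotham \cite{Hic25}, who found a layering in which any $\ell$ consecutive layers have treewidth bounded by a function of $\ell$. Bounded row treewidth is known for bounded-degree string graphs \cite{Kar25}. See \cite{BHKM23,Hic25} for questions in this direction. Our main result settles the general case.

\begin{theorem}\label{Product}
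For every graph $H$ and integer $\Delta$, the graphs with maximum degree at most $\Delta$ and no $H$ induced minor have bounded row treewidth.
\end{theorem}

Theorem~\ref{Product} implies Theorem~\ref{Minor}. The degree bound is needed, as shown by a grid with one dominant vertex added. We prove the following more detailed statement, modelled on the characterisation of bounded layered pathwidth by Dujmovi\'c, Eppstein, Joret, Morin and Wood \cite{DEJMW20}.

\begin{theorem}\label{Main}
For a class $\GG$ closed under induced minors, the following are equivalent:
\begin{enumerate}[(1)]
\item some graph is not in $\GG$;
\item for every $\Delta$, the class $\GG_\Delta$ has linear local treewidth;
\item for every $\Delta$, the class $\GG_\Delta$ has bounded layered treewidth;
\item for every $\Delta$, the class $\GG_\Delta$ has bounded row treewidth;
\item for every $\Delta$ there is $c$ such that, for every connected $G\in\GG_\Delta$ and every bfs layering of $G$, there is a partition of $V(G)$ whose quotient has treewidth at most $c$ and whose parts have at most $c$ vertices in each layer.
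\end{enumerate}
\end{theorem}

Section~\ref{Easy} deals with the routine implications, and Section~\ref{Hard} shows that (1) implies (5).

\section{Downward Implications}\label{Easy}

If a partition as in (5) has quotient $J$, then $G$ is isomorphic to a subgraph of $(J\boxtimes K_c)\boxtimes P$, and $J\boxtimes K_c$ has treewidth less than $c(c+1)$. Components can be treated separately, so (5) implies (4). Replacing each bag $B$ of a tree decomposition of $J$ by $B\times V(P)$ shows that (4) implies (3). A ball of radius $\rho$ meets at most $2\rho+1$ layers, so (3) implies (2).

Finally, add to the $n\times n$ grid a balanced binary tree whose leaves are the grid vertices. The resulting graph has maximum degree at most 5, radius $O(\log n)$ and treewidth at least $n$. Hence (2) implies (1).

\section{Proof that (1) implies (5)}\label{Hard}

We identify paths with their vertex sets. The components of a vertex set are those of the subgraph it induces. We write $N(S)$ and $N[S]$ for the open and closed neighbourhoods of $S$, and $N^2[S]$ for $N[N[S]]$. Two sets \emph{touch} if they intersect or an edge joins them. An \emph{$A$--$B$ path} has only its first vertex in $A$ and only its last vertex in $B$.

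Fix $t,\Delta\ge3$. A \emph{clique model} consists of disjoint connected sets $\Gamma_i$ and $P_{ij}$, for $1\le i\le t$ and $i<j\le t$, in which $P_{ij}$ touches $\Gamma_i$ and $\Gamma_j$ and no other two sets touch. A graph with a clique model has every $t$-vertex graph as an induced minor. So throughout this section $G$ is a connected graph with maximum degree at most $\Delta$ and no clique model. All constants may depend on $t$ and $\Delta$. \emph{Bounded} means bounded in terms of these and the parameters of the statement being proved.

If each of $n$ objects objects to at most $c$ others, then there are at least $n/(2c+1)$ of them with no objections among them. We call this \emph{selection}.

Here is an outline of the proof. Call a path \emph{vertical} if it runs from a vertex to one of its ancestors in a fixed bfs tree. The goal is to separate $G$ using the neighbourhoods of boundedly many vertical paths. We first show that if many paths join two highly connected regions, then a third connected set cannot be attached to all of them (Lemma~\ref{Obstruction}). This allows a cut between two such regions to be simplified, at the price of a few extra vertices (Lemma~\ref{Release}).

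Repeating this simplification would accumulate too many extra vertices. We avoid this by working with structures called corridors. The cutting of a corridor reduces to the cutting of boundedly many smaller corridors. If each of these has a cut of complexity $n$, then the union of the cuts can be simplified in boundedly many steps to complexity $O(n^{3/4})$. By induction, constant complexity suffices (Lemma~\ref{Cut}). Finally we show that corridors can always be found (Lemma~\ref{Sources}), and build the partition recursively.

\subsection{Known Results}

For $U\subseteq V(F)$, a \emph{$U$-rooted $k$-grid} in a graph $F$ is a minor model of the $k\times k$ grid in which each branch set of the first row contains a specified vertex of $U$, called a \emph{root}. Its \emph{rows} and \emph{columns} are the corresponding unions of branch sets. We use four known results. The first is the rooted grid theorem of Marx, Seymour and Wollan, applied to the tangle that points to the majority of $U$.

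\begin{theorem}[\cite{MSW17}; see also \cite{HLMR24}]\label{Grid}
For every $k$ there is $g$ such that, for every graph $F$ and $U\subseteq V(F)$, either $F$ has a $U$-rooted $k$-grid, or there is a set $S$ of at most $g$ vertices such that each component of $F-S$ has at most $|U|/2$ vertices of $U$.
\end{theorem}

\begin{theorem}[\cite{GKL23,HNST24}]\label{Menger}
For every $k$ there is $n$ such that a graph of maximum degree at most $\Delta$ with $n$ disjoint $A$--$B$ paths has $k$ pairwise non-touching $A$--$B$ paths.
\end{theorem}

\begin{theorem}[\cite{KL24}, with \cite{DN19}]\label{Separator}
Every induced minor of $G$ with $e$ edges has treewidth $O(\sqrt e)$.
\end{theorem}

\begin{theorem}[\cite{Alon02}]\label{Pierce}
Consider a family of non-empty sets, each the union of at most $g$ subtrees of a tree. Either $s$ members are pairwise disjoint, or some set of at most $2g^2s$ vertices meets every member.
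\end{theorem}

\subsection{Connected Sets and Grids}

\begin{lemma}\label{Far}
For every $d$, each family of pairwise non-touching connected sets in $G$ can be coloured with boundedly many colours so that sets of the same colour are at distance at least $d$.
\end{lemma}

\begin{proof}
It suffices to show that $n$ such sets include $O(n)$ pairs at distance less than $d$. For each such pair, consider the interior of a shortest path between the two sets. It touches boundedly many of the sets, and boundedly many of the other interiors. Keep each set with probability $\frac12$. A pair survives if its two sets are kept and no other set touching its interior is kept. For some outcome a constant fraction of the pairs survive, and by selection we may assume that their interiors do not touch. These pairs form a graph with no $K_t$ minor, since such a minor would give a clique model. So there are $O(n)$ of them.
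\end{proof}

\begin{lemma}\label{Group}
For all $p$ and $k$ there is $n$ with the following property. If a connected graph of maximum degree at most $\Delta$ has pairwise non-touching connected sets $Q_1,\dots,Q_n$, then it has $k$ pairwise non-touching connected sets, each containing $p$ of the $Q_i$.
\end{lemma}

\begin{proof}
We construct disjoint connected sets called \emph{ears}, the first being $Q_1$. Let $F$ be the union of the ears so far. Take a shortest path from $F$ to the union of those $Q_i$ that do not touch $F$. The next ear consists of the interior of this path and the set $Q_i$ that it reaches. Only one of its vertices, its \emph{handle}, has a neighbour in $F$. At most $\Delta$ further sets $Q_i$ become touched, so we obtain at least $n/\Delta$ ears. Give each new ear a parent adjacent to its handle.

If the resulting tree of ears has a long path, cut this path into blocks of $p$ ears. Blocks touch only through handles, so selection finishes the proof. Otherwise some ear $F'$ has many children, and by selection many pairwise non-touching children $Q'_1,Q'_2,\dots$.

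Repeat the construction for the sets $Q'_i$ in the graph induced by $F'\cup\bigcup_iQ'_i$. Again we may assume that some ear has many children. Each $Q'_i$ has at most $\Delta$ neighbours in this graph. So many of the children attach at distinct vertices of the induced path belonging to that ear. Take blocks of $p$ consecutive children, each block together with the subpath spanning its attachments. Blocks touch only through handles and ends of subpaths, so selection applies again.
\end{proof}

Sets $U_1,\dots,U_n$ are \emph{$c$-linked} in a graph $F$ if, whenever $c|S|<n$, some component of $F-S$ meets all but at most $c|S|$ of them. \emph{Linked} means $1$-linked, and vertices are treated as singletons. Subfamilies of linked families are linked. If $n$ disjoint connected sets each meet all of $n$ other disjoint connected sets, then any $n$ vertices, one from each set of the first kind, are linked. In particular, the roots of a rooted grid are linked.

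A \emph{double star} is the six-vertex tree with two adjacent vertices of degree 3. The next lemma adapts the sparsification argument of Korhonen \cite{Kor23} to rooted grids.

\begin{lemma}\label{Sparsify}
For all $k$ and $c$ there is $n$ with the following property. Let $U_1,\dots,U_n$ be $c$-linked in a graph $F$, where $|U_i|\le c$ and each vertex is in at most $c$ of the sets. Let $U:=\bigcup_iU_i$. Then $F$ has a $U$-rooted $k$-grid. If $F$ has maximum degree at most $\Delta$, then the grid can be found in an induced subgraph of $F$ that has no double star as a subgraph.
\end{lemma}

\begin{proof}
Suppose there is no such grid. Repeated use of Theorem~\ref{Grid} gives a set $S$, of size bounded independently of $n$, such that each component of $F-S$ has fewer than $|U|/2c^2$ vertices of $U$. For large $n$, some component meets $n/2$ of the sets, and so has at least $n/2c\ge|U|/2c^2$ vertices of $U$. This proves the first claim.

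For the second, colour the edges with boundedly many colours so that edges of one colour have disjoint closed neighbourhoods. We treat the colours in turn. Given an induced subgraph $F'$ with a sufficiently large rooted grid, it suffices to find an induced subgraph of $F'$ with a rooted $k'$-grid, for prescribed $k'$, in which no edge of the current colour is the central edge of a double star.

Contract $N_{F'}[\{u,v\}]$ for each edge $uv$ of $F'$ with this colour. The images of the roots are $2\Delta$-linked, so the first claim gives a rooted $2k'$-grid in the contracted graph. Discard alternate vertical edges to get a brick wall, and keep only the roots at first-row vertices with no vertical edge. This wall still has a rooted $k'$-grid as a minor. Lift its model to $F'$. Each branch set needs at most three special vertices, namely the ends of its edges to other branch sets and possibly a root. Replace it by a minimal connected subset containing these, and delete all vertices outside the model.

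A double star whose central edge has the current colour would now lie in one branch set. It would extend to a spanning tree of that set with at least four leaves, and a non-special leaf could be deleted. This contradicts minimality.
\end{proof}

\subsection{The Obstruction}

\begin{lemma}\label{Obstruction}
There is $n_0$ such that $G$ does not contain all of the following:
\begin{enumerate}[(a)]
\item pairwise non-touching sets $L$, $R$ and $Y_0$, where $Y_0$ is connected;
\item pairwise non-touching paths $P_1,\dots,P_{n_0}$, disjoint from $L\cup R$ and not touching $Y_0$, such that the sets $N(P_j)\cap L$ are linked in $G[L]$ and the sets $N(P_j)\cap R$ are linked in $G[R]$;
\item for each $j$, a path $H_j$ from $Y_0$ to $P_j$ such that $N[P_j\cup H_j]$ contains at most $6(\Delta+1)$ vertices of $L\cup R$ and meets at most $6(\Delta+1)$ of the paths $P_i$.
\end{enumerate}
\end{lemma}

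\begin{proof}
Suppose $t(t-1)$ points on a line in the plane are divided into $t$ non-empty classes. There are $t$ disjoint simple closed curves, one through each class, that meet the line only in finitely many crossings. There are finitely many such divisions, so the total number of crossings can be kept below a constant $h$.

Assume (a)--(c) hold with $n_0$ large. Apply Lemma~\ref{Sparsify} in $G[L]$, then in $G[R]$, and then apply the Erd\H{o}s--Szekeres theorem. We obtain a large rooted grid on each side, in an induced subgraph with no double star, and a large set $I$ of indices. Each $j\in I$ has its own column in each grid, with roots $u_j$ and $u'_j$ adjacent to $P_j$. After a reflection, the two grids order $I$ in the same way.

The set $U_j:=N[P_j\cup H_j\cup\{u_j,u'_j\}]\cap(L\cup R)$ has bounded size. By selection, assume for distinct $i,j\in I$ that $H_j$ does not touch $P_i$, and that $U_j$ avoids the columns of $i$. Shrink $I$, keeping it large, until each grid has $h$ consecutive rows that avoid $U_j$ for all $j\in I$. Call these rows \emph{free}. In each column of $j$, take a path from the root to the first free row. Let $T_j$ be the union of these two \emph{stems} and $P_j$.

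Let $I_0$ consist of every $h$-th element of $I$, omitting the first and last $h$ elements. For $j\in I_0$, let $y_j$ be the first vertex of $H_j$ touching $T_j$, and let $x_j$ be its predecessor. Let $X$ consist of $Y_0$ and the parts of these paths $H_j$ up to $x_j$. Then $X$ is connected and touches no $T_i$ and no free row. Among these sets, $y_j$ touches only $T_j$. In particular the $y_j$ are distinct, so we may select the $x_j$ to be pairwise non-touching.

Lemma~\ref{Group} gives many pairwise non-touching connected subsets of $X$, each containing two vertices $x_i$ and $x_j$. Add $y_i$ and $y_j$ to such a set. By selection we get $\binom t2$ pairwise non-touching \emph{connectors}. Each touches its own two sets $T_i$ and $T_j$, no other such set, and no free row.

Divide the $t(t-1)$ indices involved into $t$ classes so that any two classes are joined by a connector. Take closed curves for this division, and assign their other crossings to elements of $I$, preserving order. On each side of the line, the arcs of the curves form a non-crossing matching. Realise one matching in $L$ and the other in $R$, by disjoint paths consisting of stems and parts of the free rows. These paths do not touch: an edge between internal vertices would give a double star, and the neighbours of their ends are accounted for by the sets $U_j$. Together with the paths $P_j$ used, they form $t$ pairwise non-touching connected sets. With the connectors this is a clique model, a contradiction.
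\end{proof}

Let $n_1\ge n_0$ be given by Theorem~\ref{Menger} for $k=n_0$. For the rest of the paper, put
\[q:=5n_1,\qquad b:=q+5,\qquad m:=6b.\]

\subsection{Frames}

A \emph{$w$-frame} is a tuple $(K,Y,L,R,A,B)$ of vertex sets such that:
\begin{itemize}
\item $Y$ has at most $w$ components and does not touch $K$;
\item $A\subseteq L\subseteq K$ and $B\subseteq R\subseteq K$, and $L$ does not touch $R$;
\item there are at most $w$ disjoint connected subsets of $L$, called \emph{rails}, such that the first vertices of any family of disjoint $A$--$B$ paths in $G[K]$ lie in disjoint connected subsets of $L$, one for each path and each meeting at least $q$ rails;
\item the same holds for $R$ and the last vertices.
\end{itemize}
Deleting vertices of $K\setminus(L\cup R)$ from $K$ leaves a $w$-frame. A \emph{cut} is a set meeting every $A$--$B$ path in $G[K]$. A connected set $Q\subseteq K$ is \emph{tethered} if it does not touch $L\cup R$, and there is a path from $Y$ to $Q$ at most four of whose vertices touch $K$.

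\begin{lemma}\label{Release}
For all $w$ and $e$ there is $c$ with the following property. In a $w$-frame, let $D$ be a set with at most $e$ vertices in $L\cup R$. Let $\QQ$ be a family of tethered sets whose non-singleton members are pairwise non-touching. If $D\cup N[\bigcup\QQ]$ is a cut, then so is $D\cup E\cup N[\bigcup\QQ']$, for some $E\subseteq K$ and $\QQ'\subseteq\QQ$, each of size at most $c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Far} and the degree bound, $\QQ$ splits into boundedly many classes, in each of which the sets have disjoint closed neighbourhoods and are tethered to one component of $Y$. We can treat the classes in turn, counting the rest of the current cut as part of $D$. This increases $e$ by a bounded amount each time. So assume there is one class, tethered to a component $Y_0$.

In the graph induced by $(K\setminus D)\cup(K\cap N[\bigcup\QQ])$, every $A$--$B$ path meets $N[\bigcup\QQ]$. Contract each set $K\cap N[Q]$. If boundedly many vertices of the contracted graph separate $A$ from $B$, we are done. Otherwise Menger's theorem gives many disjoint $A$--$B$ paths. Lift them to $G$ so that together they use at most two vertices of each $N(Q)$.

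Discard the at most $e$ paths whose connected sets, given by the definition of a frame, meet $D$. Deleting $D$ splits the rails into boundedly many components. By the pigeonhole principle, there are $q$ paths whose connected sets meet the same $q$ components on each side. Their first vertices form a set $A'$ linked in $G[L\setminus D]$, and their last vertices form a set $B'$ linked in $G[R\setminus D]$. Let $F$ be induced by these $q$ paths and $(L\cup R)\setminus D$. The paths may return to $L$ and $R$ many times, which we now correct.

Call a separation $(V_1,V_2)$ of $F$ \emph{good} if $V_1\setminus V_2$ contains at least half of $A'$ and $V_2\setminus V_1$ contains at least half of $B'$. If its order is $k\le2n_1$, then by linkedness these sides contain all but $k$ vertices of $A'$ and $B'$ respectively. The $q$ paths thus show that every good separation has order at least $n_1$. Delete vertices outside $L\cup R$ from $F$ as long as this remains true. Some vertex outside $L\cup R$ remains, and each such vertex lies in $V_1\cap V_2$ for a good separation of order $n_1$.

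The meet and join of two good separations of order $n_1$ are good, so by submodularity both have order $n_1$. Hence there is one whose side $V_1\setminus V_2$ is contained in that of all the others, and therefore in $L\cup R$. Let $C$ be the component of this side containing most of $A'$. Then $C\subseteq L$ and $|N_F(C)|=n_1$. Define $C'\subseteq R$ symmetrically.

If $S\subseteq C$ and $|S|<n_1$, then some component of $C\setminus S$ contains most of $A'$. It defines a good separation, so it has at least $n_1-|S|$ neighbours in $N_F(C)$. Thus the sets $N(v)\cap C$, for $v\in N_F(C)$, are linked in $G[C]$. The same holds for $C'$.

There are $n_1$ disjoint $N_F(C)$--$N_F(C')$ paths in $F-C-C'$, since otherwise there is a good separation of smaller order. By Theorem~\ref{Menger} there are $n_0$ pairwise non-touching such paths $P_j$. Each extends through $C$ and $C'$ to a path from $A'$ to $B'$, and so meets some $N[Q]$. Let $H_j$ follow the tether of $Q$ and then run through $Q$ to $P_j$. At most two of the paths touch $Q$, since $F$ has at most two vertices of $N(Q)$. Only the ends of $P_j$ touch $C\cup C'$. So $C$, $C'$ and $Y_0$ contradict Lemma~\ref{Obstruction}.
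\end{proof}

\subsection{Corridors}

In this subsection $T$ is any rooted spanning tree of $G$. The \emph{cost} of a path is the number of its edges outside $T$. A set $K$ is \emph{suspended} from $Y$ if it does not touch $Y$ and each of its vertices has a parent in $K\cup N^2[Y]$. The components of $T[K]$ are the \emph{cells} of $K$. The \emph{hair} of $v\in K$ is the path in $T$ from $v$ to the top of its cell. To \emph{attach} a hair to $Y$ is to add it to $Y$, together with at most two vertices of $N^2[Y]\setminus K$ that join it to $Y$. If $Y'\supseteq Y$, then $K\setminus N[Y']$ is suspended from $Y'$. Let $d_K$ denote the minimum cost of a path in $G[K]$.

A \emph{corridor of width $w$} is a set $K$, suspended from a set $Y$ with at most $w$ components, and partitioned into unions of cells $K_0,\dots,K_m$ such that:
\begin{itemize}
\item $K_i$ and $K_j$ touch only if $|i-j|\le1$;
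\item for $0<i<m$, at most $w$ components of $K_i$ touch both $K_{i-1}$ and $K_{i+1}$.
\end{itemize}
A \emph{crossing} is a $K_0$--$K_m$ path in $G[K]$. Write $K_{[i,j]}:=K_i\cup\dots\cup K_j$. For $a\in\{0,b\}$, the sets
\[A:=K_{[0,a]},\quad L:=K_{[0,a+q]},\quad R:=K_{[m-a-q,m]},\quad B:=K_{[m-a,m]}\]
define a $qw$-frame, the \emph{frame at $a$}. Its rails in $L$ are the components of $K_{a+1},\dots,K_{a+q}$ counted above. Every $A$--$B$ path meets $q$ of them before it first leaves $L$.

We first show that few hairs block all crossings of small cost.

\begin{lemma}\label{Stretch}
For all $w$ and $\ell$, every corridor of width $w$ has a union $W\subseteq K_{[2b,4b]}$ of boundedly many hairs such that every $K_{2b}$--$K_{4b}$ path in $G[K]-N[W]$ has cost at least $\ell$.
\end{lemma}

\begin{proof}
Work in $F:=G[K_{[2b,4b]}]$. Put $L:=K_{[2b,3b-5]}$ and $R:=K_{[3b+5,4b]}$. For a set $E$, let $L_E$ be the set of vertices reachable from $K_{2b}$ in $G[L]-E$, and define $R_E$ symmetrically. By induction on $\delta\le\ell$, we find sets $E\subseteq D$ such that:
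\begin{itemize}
\item $E$ has bounded size;
\item $D$ avoids $L_E\cup R_E$ and lies in the closed neighbourhood of boundedly many hairs in $F$;
\item every $L_E$--$R_E$ path in $F-D$ has cost at least $\delta$.
\end{itemize}
The case $\delta=0$ is trivial, and $\delta=\ell$ gives the lemma.

Consider an $L_E$--$R_E$ path of cost exactly $\delta$ in $F-D$. Its first edge leaves $L$, and so is not in $T$. By minimality of the cost, its internal vertices up to the last one adjacent to $L_E$ lie in one cell of $K_{3b-4}$. The symmetric statement holds at the other end. Shortcut its interior to an induced path with the same ends, keeping the order of the vertices. Any path so obtained is a \emph{bridge}. A bridge meets $K_{3b}$ and is covered by boundedly many hairs.

Call a subset of $N_F(L_E)\setminus D$ \emph{independent} if it can be reached from $K_{2b}$ by disjoint paths whose other vertices lie in $L_E$. This defines a matroid (a gammoid), and there is a similar one for $R_E$. We choose bridges $P_1,P_2,\dots$, with independent first vertices and independent last vertices, and hairs $h_1,h_2,\dots$. A bridge is \emph{available} if it touches no chosen bridge or hair, and adding it preserves independence on both sides.

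We maintain a union of hairs $X\subseteq K_{3b}$ that touches every available bridge and no chosen bridge. Initially $X=K_{3b}$. While some bridge is available, shrink $X$ to be minimal, and take $x\in X$ with no child in $X$. Some available bridge touches $x$ but not $X\setminus\{x\}$. Choose this bridge and the hair of $x$, and remove $x$ from $X$. Then $h_j$ touches $P_i$ if and only if $i=j$.

Suppose that many bridges are chosen. Each path witnessing independence in $L_E$ passes through $q$ consecutive sets $K_i$. The components that allow this are split by $E$ into boundedly many pieces. So there are $n_0$ chosen bridges whose witnessing paths meet the same $q$ pieces on each side, and whose hairs attach to one component $Y_0$ of $Y$. Trim each of these bridges to the subpath from its last vertex adjacent to $L_E$ to its first vertex adjacent to $R_E$. Add the removed initial parts to $L_E$ and the removed final parts to $R_E$. The two enlarged sets, the trimmed bridges and the hairs contradict Lemma~\ref{Obstruction}.

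Thus after boundedly many steps no bridge is available. The span of the chosen first vertices has bounded rank. By Menger's theorem, a bounded set meets all paths from $K_{2b}$ through $L_E$ to this span. Add this set, and its counterpart on the other side, to $E$ and to $D$. Also add to $D$ all vertices of $F-L_E-R_E$ that touch a chosen bridge or hair. Call the results $E'$ and $D'$.

Suppose an $L_{E'}$--$R_{E'}$ path in $F-D'$ has cost $\delta$. Its first and last edges are not in $T$, so its interior avoids $L_E\cup R_E$. It therefore yields a bridge, which is available. This contradiction completes the induction.
\end{proof}

Corridors arise from disjoint separators, even if these are not nested.

\begin{lemma}\label{Levels}
Let $K$ be a suspended set and let $A,B\subseteq K$. Let $S_1,\dots,S_s$ be disjoint unions of cells, each meeting every $A$--$B$ path in $G[K]$, with $\sigma$ components in total. Then each vertex of $K$ can be given a \emph{level} in $\{0,\dots,s,\infty\}$ such that:
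\begin{enumerate}[(i)]
\item the level is constant on cells, and adjacent vertices have equal levels or consecutive finite levels;
\item the level is at most $1$ on $A$ and at least $s$ on $B$;
\item summed over $1\le i\le s$, at most $\sigma$ components of level $i$ touch level $i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the level of $v$ be the least number of sets $S_j$ met by a path from $A$ to $v$ in $G[K]$. It is constant on every connected set that lies in one $S_j$ or avoids them all. This gives (i), and (ii) is clear. An edge along which the level increases enters some $S_j$. So each component counted in (iii) contains a component of some $S_j$.
\end{proof}

The next lemma reduces any sufficiently stretched frame to corridors of width 1. Its constants do not depend on the set $Y^+$.

\begin{lemma}\label{Reduce}
For every $w$ there are $\ell$ and $c$ with the following property. Let $(K,Y,L,R,A,B)$ be a $w$-frame with $K$ suspended from $Y$. Let $Y^+$ be connected, where $Y\subseteq Y^+\subseteq K\cup N^2[Y]$ and $Y^+\cap K$ is a union of hairs. Put $K^+:=K\setminus N[Y^+]$. Let $\hat L$ and $\hat R$ be the sets of vertices at $d_K$-distance at most $2$ from $L$ and from $R$. Suppose that they are disjoint and that every $\hat L$--$\hat R$ path in $G[K^+]$ has cost at least $\ell$.

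Then there are a set $E$ of at most $c$ vertices, a union $W\supseteq E$ of at most $c$ hairs of $K$, and at most $c$ pairwise non-touching corridors of width $1$ in $K^+\setminus(A\cup B)$, such that the following holds. If a path in $G[K^+]-N[W]$ has one end joined to $A$ in $G[L]-E$ and the other joined to $B$ in $G[R]-E$, then it contains a crossing of one of these corridors.
\end{lemma}

\begin{proof}
For $1\le j\le\ell/10-1$, let $\Sigma_j$ be the set of vertices at $d_{K^+}$-distance $10j$ from $\hat L\cap K^+$. It avoids $\hat L\cup\hat R$. It is a cut of the frame obtained by replacing $K$ with $K^+\cup L\cup R$.

Each component of $\Sigma_j$ is tethered in this frame. Indeed, let $v$ be the top of one of its cells in $K^+$, with parent $p$. We are done if $p$ or a neighbour of $p$ is in $N^2[Y]$. Otherwise $p\in K$, and $p$ has a neighbour $x\in Y^+\cap K$. The hair of $x$ lies in $Y^+$ and is at $d_K$-distance at least 2 from $L\cup R$. So it does not touch $K^+\cup L\cup R$, and we follow it to $Y$.

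By Lemma~\ref{Release} there are cuts $E_j\cup N[Q_j]$, where $E_j$ has bounded size and $Q_j$ is a union of boundedly many components of $\Sigma_j$. These bounds depend only on $w$. Call a vertex of $E_j\cap K^+$ \emph{near} if its $d_{K^+}$-distance from $\Sigma_j$ is at most 3, and \emph{far} otherwise. For $\ell$ large, select $s$ indices, with $s$ as large as we wish, so that no far vertex for one of them is within $d_{K^+}$-distance 3 of the set $\Sigma_j$ of another. From now on use only these indices, and let $E:=\bigcup_jE_j$.

Attach to $Y^+$ the hairs in $K^+$ of all far vertices, obtaining a connected set $Y'$. Put $K':=K^+\setminus N[Y']$. Choose a union $W\supseteq E$ of boundedly many hairs of $K$ with $K^+\setminus K'\subseteq N[W]$. Let $S_j$ be the union of the cells of $K'$ that meet $N[Q_j]$ or contain a near vertex of $E_j$. These sets are disjoint. The attached hairs do not touch $K^+\cap N[Q_j]$, and only $O(s)$ other vertices were added to $Y^+$. So the $S_j$ have at most $Cs$ components in total, where the integer $C$ depends only on $w$.

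Let $A'$ be the set of vertices of $K'$ joined to $A$ in $G[L]-E$, and define $B'$ similarly. Vertices of $E\cap K^+\cap(L\cup R)$ are far, so $A\cap K'\subseteq A'$ and $B\cap K'\subseteq B'$. Each $S_j$ meets every $A'$--$B'$ path in $G[K']$. Take levels from Lemma~\ref{Levels}. At least $s/2-2$ of the levels $2,\dots,s-1$ are \emph{narrow}, meaning that at most $2C$ of their components touch the previous level.

For an interval $I\subseteq[2,s-1]$, consider the set of vertices with level in $I$. Call a component of this set \emph{spanning} if it touches the levels immediately before and after $I$, and let $\gamma(I)$ be the number of spanning components. Each of them contains a spanning component for every subinterval. In particular, $\gamma(I)\le2C$ if $I$ contains a narrow level.

Start with an interval containing $(m+1)^{2C+1}$ narrow levels. Split it into $m+1$ subintervals with equally many narrow levels. If one of them has larger $\gamma$, pass to it and repeat. After at most $2C$ passes we reach an interval $I$ whose $m+1$ subintervals all have value $\gamma(I)$. Each spanning component for $I$ then contains exactly one spanning component for each subinterval. Partitioned by the subintervals, it is a corridor of width 1 suspended from $Y'$. Every $A'$--$B'$ path in $G[K']$ contains a crossing of one of these at most $2C$ corridors.
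\end{proof}

\subsection{Cutting a Corridor}

From now on $T$ is a bfs tree of $G$ with root $r$. A set is \emph{$n$-tidy} if it can be partitioned into at most $n$ vertical paths such that every edge between two of the paths joins an end of one to an end of the other. Adding a vertex to a tidy set increases $n$ by at most $\Delta+1$, since we can split paths at its neighbours. A subset of a suspended set $K$ is \emph{anchored} if each of its components contains the top of a cell.

\begin{lemma}\label{Tidy}
Let $X$ be an $n$-tidy subset of a suspended set $K$, and call the ends of its paths \emph{marked}.
\begin{enumerate}[(i)]
\item $X$ extends, within the cells that it meets, to an anchored $O(n)$-tidy set.
\item A connected subset of $X$ with $k$ marked vertices is $(k+1)$-tidy.
\item There is $Z\subseteq X$ of size $O(n^{3/4})$ such that each component of $X\setminus Z$ has $O(n^{3/4})$ marked vertices.
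\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a component containing no top of a cell. From a vertex of it nearest to $r$, add ancestors until reaching the top of the cell or a neighbour of another component. As $T$ is a bfs tree, only the first and last added vertices have neighbours in the previous set. So the number of paths grows by $O(1)$, and the number of components containing no top decreases. Repeat.

(ii) Partition the subset into maximal subpaths of the given paths. If there is more than one, each contains a marked vertex.

(iii) Vertical paths are induced, so $G[X]$ is a subdivision of an induced minor of $G$ with $O(n)$ edges. By Theorem~\ref{Separator} it has treewidth $O(\sqrt n)$. Let $Z$ be the union of $O(n^{1/4})$ suitable bags.
\end{proof}

\begin{lemma}\label{Cut}
There is $n_*$ such that every corridor of width $1$ contains an $n_*$-tidy set that touches every crossing.
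\end{lemma}

\begin{proof}
We use induction on $|K|$, and may assume that there is a crossing. All bounds and implicit constants below are independent of $n_*$.

Take $\ell$ from Lemma~\ref{Reduce} with $w=q$. Attach to $Y$ the hairs given by Lemma~\ref{Stretch}, obtaining $Y^+$. Then Lemma~\ref{Reduce} applies to the frame at $b$. It gives boundedly many pairwise non-touching corridors of width 1 inside $K_{[b+1,5b-1]}$, and we apply induction to each. Every crossing has a $K_b$--$K_{5b}$ subpath. Hence the set $M:=K_{[b-1,5b+1]}$ contains an $O(n_*)$-tidy set $X$ and boundedly many hairs that together touch every crossing.

Now use the frame at $0$, whose cuts are the sets meeting every crossing. Note that $K\cap N[M]$ does not touch $L\cup R$. We claim the following.

\begin{quote}
$(\ast)$ Let $X_0,X\subseteq M$ be anchored, let $D$ have boundedly many vertices in $L\cup R$, and let $D\cup N[X_0\cup X]$ be a cut. Then it remains a cut after replacing $X$ by boundedly many components of $X\setminus N[X_0]$ and adding boundedly many vertices of $K$ to $D$.
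\end{quote}

To see this, delete $N[X_0]$ from $K$. Let $\QQ$ consist of the components of $X\setminus N[X_0]$, and of the remaining vertices adjacent to $X\cap N[X_0]$ as singletons. Each member contains the top of a cell or has a neighbour in $N[X_0]$. Since $X_0$ is anchored and touches no remaining vertex, each member is tethered. Lemma~\ref{Release} now gives $(\ast)$.

We absorb the hairs one at a time. Anchor $X$ by Lemma~\ref{Tidy}(i). Apply $(\ast)$, with $X_0$ the next hair and with $D$ consisting of the closed neighbourhoods of the other unabsorbed hairs and the extra vertices produced so far. Let the new $X$ be the union of $X_0$ and the retained components. These do not touch each other, so Lemma~\ref{Tidy}(ii) shows that $X$ is still $O(n_*)$-tidy. After boundedly many steps we have a cut $D\cup N[X]$, where $D\subseteq K$ has bounded size and $X$ is $O(n_*)$-tidy.

Anchor $X$ once more and take $Z$ from Lemma~\ref{Tidy}(iii). Extend $Z$ to an anchored $O(n_*^{3/4})$-tidy set $X_0$, and apply $(\ast)$. Each retained component avoids $Z$, and so is $O(n_*^{3/4})$-tidy. The union of $X_0$, these components and $D$ is therefore $O(n_*^{3/4})$-tidy, and it touches every crossing. If $n_*$ is large enough, this set is $n_*$-tidy.
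\end{proof}

\subsection{Finding Corridors}

\begin{lemma}\label{Sources}
There are $k$ and $z$ with the following property. Let $X$ be a connected set containing $r$, and let $S_1,\dots,S_k$ be connected subsets of $X$ at pairwise distance at least $3$. Then there are $i\ne j$ and a union $Z\subseteq V(G)\setminus N[X]$ of at most $z$ vertical paths, such that no component of $G-N[X\cup Z]$ has neighbours in both $N(S_i)\setminus N[Z]$ and $N(S_j)\setminus N[Z]$.
\end{lemma}

\begin{proof}
Choose a spanning tree $T^*$ rooted at $r$ in which $X$ and each $N[S_i]$ induce subtrees, each vertex of $N(X)$ has its parent in $X$, and each vertex outside $N[X]$ has the same parent as in $T$. In this proof, cells, hairs and costs refer to $T^*$.

Call a set \emph{cheap} if it lies in $N[X\cup Z]$ for a union $Z\subseteq V(G)\setminus N[X]$ of boundedly many vertical paths. Outside $X$, a path of $T^*$ consists of at most two vertical paths and at most two vertices of $N(X)$. So its closed neighbourhood is cheap. A corridor outside $N[X]$ is also a corridor for $T$. If it has width 1, then by Lemma~\ref{Cut} a cheap set meets all its crossings.

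Put $s:=4(m+1)$, and choose constants $\theta$, $g$ and $k$, each sufficiently large in terms of the preceding ones. Pick $v_i\in S_i$ for each $i$. A \emph{splitter} is a union $F$ of at most $g$ subtrees of $T^*$ such that, for some accompanying set $F'$ of at most $g$ vertices, each component of $G-F-F'$ contains at most $2k/3$ of the $v_i$.

\medskip\noindent\textbf{Case 1.} \emph{There are $s$ pairwise disjoint splitters}, where the empty set may be repeated.

Let $Y$ consist of $r$, the accompanying sets, and the top vertices of the subtrees forming the splitters. Put $K:=V(G)\setminus N[Y]$. A cell meeting one of these subtrees has its top in that subtree, so each cell meets at most one splitter.

Each splitter, with its accompanying set, meets all $v_i$--$v_j$ paths for at least $k^2/3$ ordered pairs $(i,j)$. The size of $Y$ is bounded independently of $k$. So there are $i\ne j$, with $N[S_i]\cup N[S_j]\subseteq K$, for which this holds for at least $m+1$ splitters. Replace these splitters by the unions of the cells they meet, and apply Lemma~\ref{Levels} to $\{v_i\}$ and $\{v_j\}$. Merging all levels from $m$ upwards makes $K$ a corridor of bounded width. Each of $N[S_i]$ and $N[S_j]$ lies in a cell, so $N[S_i]\subseteq K_{[0,1]}$ and $N[S_j]\subseteq K_m$.

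Apply Lemma~\ref{Stretch}, with $\ell$ as required by Lemma~\ref{Reduce} for the frame at $b$. Let $Y^+$ consist of $X$, $Y$, the resulting hairs, and all their ancestors in $T^*$. Then $N[Y^+]$ is cheap. By Lemmas~\ref{Reduce} and~\ref{Cut}, a cheap set meets all $K_{[0,b]}$--$K_{[5b,m]}$ paths in $G-N[Y^+]$. Thus it separates the neighbours of $N[S_i]$ from those of $N[S_j]$ in this graph, as required.

\medskip\noindent\textbf{Case 2.} \emph{There are no $s$ pairwise disjoint splitters.}

By Theorem~\ref{Pierce}, a set $\Pi$ of at most $2g^2s\le k/6$ vertices meets every splitter. Delete from $T^*$ the edges incident with $\Pi$, and the edge above the top of each $N[S_i]$. This leaves boundedly many subtrees, called \emph{pieces}. The sets $N[S_i]$ that avoid $\Pi$ lie in distinct pieces; let $U$ be the set of these pieces. Let $J$ be the quotient of $G$ by the pieces. If deleting at most $g$ vertices of $J$ left at most half of $U$ in each component, then the corresponding pieces outside $\Pi$ would form a splitter avoiding $\Pi$. So by Theorem~\ref{Grid}, $J$ has a large $U$-rooted grid.

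Drop the first row, keeping only a path from each root to the second row. Each root piece is now incident with just one of the edges witnessing the model. Realise these edges in $G$. Within each non-root piece, join their ends by paths of $T^*$. In a root piece containing $N[S_i]$, follow $T^*$ from the single end to the first vertex $w_i$ of $N[S_i]$. We obtain a set $\Omega$, covered by boundedly many paths of $T^*$, that contains a large grid rooted at the vertices $w_i$. Moreover, $w_i$ is the only vertex of $\Omega$ touching $S_i$.

Apply Lemma~\ref{Sparsify} in $G[\Omega]$, and take many disjoint rooted $\theta$-grids in the resulting grid. From each, repeatedly delete non-root vertices with at most one neighbour in it. There is no double star, so an edge between two of these grids has a root as an end. Add to each grid the sets $S_i$ corresponding to its roots, which we call its \emph{sources}. By selection and Lemma~\ref{Far}, we obtain $t$ such sets $\Gamma_1,\dots,\Gamma_t$ at pairwise distance at least 10.

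We now try to complete a clique model greedily. Let $\ell$ be given by Lemma~\ref{Reduce} for $w:=q+t^2$. For a pair $\alpha<\beta$, let $\Gamma$ be the union of the sets $\Gamma_\gamma$ with $\gamma\ne\alpha,\beta$. Let $Y$ consist of $\Gamma$, $r$ and the paths chosen for earlier pairs. Put
\[K:=V(G)\setminus\bigl(N[Y]\cup(N^2[\Gamma]\cap N[X])\bigr).\]
Let $L$ and $R$ be the sets of vertices within ordinary distance 2 of $\Gamma_\alpha\cap K$ and $\Gamma_\beta\cap K$ in $G[K]$. If $G[K]$ has an $L$--$R$ path of cost less than $\ell+5$, extend it by shortest paths to a $\Gamma_\alpha$--$\Gamma_\beta$ path in $G[K]$, and choose its interior as $P_{\alpha\beta}$. As $G$ has no clique model, this fails for some pair. Fix the first such pair, with its sets $Y$, $K$, $L$ and $R$.

Let $O$ consist of $r$ and the first two and last two vertices of each earlier path. All vertices of $(\Gamma_\alpha\cup\Gamma_\beta)\setminus K$ lie in $N[O]$, and $|O|\le2t^2$. Let $A$ and $B$ be the sets of roots of $\Gamma_\alpha$ and $\Gamma_\beta$ whose columns lie in $K$. Taking $q$ rows in $K$ on each side as rails gives a $w$-frame. Let $Y^+$ consist of $X$, $Y$ and all their ancestors in $T^*$. Then $N[Y^+]$ is cheap, and Lemma~\ref{Reduce} applies with $K^+=V(G)\setminus N[Y^+]$. It gives sets $E$ and $W$ and some corridors, where $|E|$ is bounded independently of $\theta$.

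Choose $Z$ to contain $Y\setminus N[X]$, and so that $N[X\cup Z]$ contains $N[Y^+\cup W]$ and meets all crossings of these corridors. Since $\theta$ is large, there are sources $S_i$ and $S_j$, with $w_i\in A$ and $w_j\in B$, at distance at least 3 from $O\cup E$.

We claim that each $v\in N(S_i)\setminus N[Z]$ lies in $K$. Otherwise, let $P$ be the first chosen path touching $v$, say at $u\in P$. If $P$ was chosen for a pair containing $\alpha$, then $u$ was within distance 2 of $\Gamma_\alpha$ in the graph used at that step. So $u\in O$, contrary to the choice of $S_i$. If $P$ was chosen for another pair, then $u\in N^2[\Gamma_\alpha]$ forces $u\notin N[X]$. So $u\in Z$, again a contradiction.

Hence every vertex of $G-N[X\cup Z]$ adjacent to $N(S_i)\setminus N[Z]$ is joined to $w_i$ in $G[L]-E$. The same holds for $S_j$ and $R$. A path in $G-N[X\cup Z]$ between two such vertices would contain a crossing of one of the corridors, which is impossible.
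\end{proof}

\subsection{The Partition}

The final step is a recursion of the kind used by Andreae \cite{And86} and in earlier product structure theorems \cite{DJMMUW20,ISW24}.

\begin{proof}[Proof that (1) implies (5)]
Let $k$ and $z$ be given by Lemma~\ref{Sources}, and put $p:=2(z+1)$. Each node of the recursion has a connected set $X$ containing $r$ and a component $C$ of $G-N[X]$. The set $X$ is partitioned into connected \emph{objects}, and non-singleton objects do not touch each other. Some objects are \emph{active}, and every vertex of $N(C)$ is adjacent to an active object.

By selection, Lemma~\ref{Group} applied in $G[X]$, and Lemma~\ref{Far}, there is a constant $n$ with the following property. If at least $n$ objects are active, then $X$ has connected subsets $S_1,\dots,S_k$ at pairwise distance at least 3, each containing $p$ active objects. We shall keep at most $n+p$ objects active.

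The first node creates the active object $\{r\}$ and the part $N[r]$. It has one child for each component of $G-N[r]$.

Consider a later node $(X,C)$. If at least $n$ objects are active, take $i$, $j$ and $Z$ from Lemma~\ref{Sources}; otherwise let $Z:=\emptyset$. Add one vertex of $C$ to $Z$. Extend each vertical path of $Z$ upwards until the parent of its top lies in $N(X)$. Create new active objects, namely the components of $Z$ and these parents as singletons. There are at most $p$ of them. Adding them to $X$ gives a connected set $X'$. The part created at this node is $C\cap N[X']$. It is non-empty and lies in the closed neighbourhood of $z+1$ vertical paths, so it has boundedly many vertices in each layer.

Each component $C'$ of $C\setminus N[X']$ gives a child $(X',C')$. If Lemma~\ref{Sources} was used, then for one of the two sets, say $S_i$, every vertex of $N(C')\cap N(S_i)$ is adjacent to $Z$. In this child we deactivate the $p$ active objects in $S_i$. All the invariants are preserved.

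It remains to bound the treewidth of the quotient. Give each node a bag consisting of its own part and the parts meeting $N(C)$. These bags form a tree decomposition of the quotient, indexed by the recursion tree. Say that a node \emph{points to} the at most $n+p$ nodes that created its active objects.

Let $v\in N(C)$. Then $v$ is adjacent to an active object, created at some node with component $C_1\supseteq C$. Either $v$ lies in the part of that node, or $v\in N(C_1)$ and the argument repeats with an older object. The objects encountered are disjoint and adjacent to $v$, so this stops within $\Delta$ steps. Hence the part containing $v$ belongs to a node reached by following at most $\Delta$ pointers. Every bag therefore has size at most $(n+p+1)^\Delta$.
\end{proof}

The constants produced by this proof are very large. It would be interesting to know whether, for fixed $H$, the row treewidth in Theorem~\ref{Product} is polynomial in $\Delta$.

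\end{document}
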